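# Maximum Likelihood Estimation in Misspecified Markov Regime-Switching Models under Optimal Mixing Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood (ML) estimator in possibly misspecified regime-switching models with covariate-dependent transition probabilities. The data are stationary and ergodic, the regime space is finite or compact, and transition probabilities may vanish. Let $c_n=\int_0^{\alpha_n}q^2$, where $\alpha_n$ are the strong mixing coefficients of the data and $q$ is the quantile function of an envelope of the complete-data score. The local quadratic expansion of the log-likelihood needs no mixing condition. The estimator is asymptotically linear if $c_n=O(1/n)$. It is asymptotically normal, with consistent sandwich standard errors, if $\sum c_n<\infty$. Neither rate can be weakened. This settles the general misspecified case left open by Pouzo, Psaradakis and Sola (2022).

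## 1 Introduction

Models in the tradition of Hamilton (1989) describe a time series through parameters that follow a hidden Markov chain. In many applications the transition probabilities of this chain depend on observed covariates (Filardo, 1994). Such models are approximations, so inference should remain valid when the data do not come from them.

Pouzo, Psaradakis and Sola (2022), henceforth PPS, developed an asymptotic theory for this situation. They take finitely many regimes, positive transition probabilities, and data generated by a geometrically ergodic switching process with the same regime space. They prove consistency, an expansion of local asymptotic normality (LAN) type, and an asymptotic linear representation. Their Corollary 1 gives asymptotic normality when the model is correct, or when the fitted predictive density depends on finitely many lags. The second condition covers mixture models but generally fails when the fitted regimes are persistent. PPS leave the general case open, and they conjecture an extension to compact regime spaces.

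This paper resolves the open case and determines how much dependence each step of the theory tolerates. We allow any stationary ergodic data and continuous kernels on a compact regime space. With $c_n$ as in the abstract, and at a unique, interior, nondegenerate pseudo-true value, we prove the following.

1. The LAN-type expansion holds with no mixing condition (Theorem 2).
2. The ML estimator is asymptotically linear if $c_n=O(1/n)$ (Theorem 3).
3. It is asymptotically normal if $\sum c_n<\infty$, and a sandwich estimator is consistent for every bandwidth that diverges and is $o(T)$ (Theorem 4).
4. Both rates are optimal (Theorem 5). At any rate that is not $O(1/n)$, the estimator can fail to be $\sqrt T$-consistent even though the expansion holds and the score is asymptotically normal.

The condition in item 3 is the one that Doukhan, Massart and Rio (1994) found for a sample mean. Hidden regimes therefore cost nothing in moments or mixing.

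Among earlier results, Bickel, Ritov and Rydén (1998), Douc, Moulines and Rydén (2004), and Kasahara and Shimotsu (2019) prove asymptotic normality for correctly specified models with homogeneous chains. Li and Liu (2023) allow covariate-dependent and vanishing transition probabilities, again under correct specification.

Under misspecification, Mevel and Finesso (2004) obtain asymptotic normality for finite homogeneous hidden Markov models. Douc and Moulines (2012) prove consistency for hidden Markov models on general state spaces, including noncompact ones that we do not cover. Huang, Li and Yao (2026, Section 4.4) treat data generated by another latent Markov model, under stability conditions. Convergence of the Hessian for ergodic data is known when the transition density is bounded above and away from zero (Douc, Moulines and Stoffer, 2014, Chapter 13; see also Yonekura, Beskos and Singh, 2021).

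We borrow subadditivity from Leroux (1992), the positivity condition from Hennion (1997), and martingale approximation from Gordin (1969). Two steps appear to be new. First, the fact that the pseudo-true value maximizes the limiting likelihood forces the missing information to be finite, however slowly the regimes forget their past. Second, a weak-$\ell^2$ bound on the stretches without forgetting controls the likelihood at all scales between $T^{-1/2}$ and $o(1)$.

Section 2 describes the model. Sections 3 and 4 treat consistency and distribution theory, and Section 5 treats optimality. The proofs are in the Appendix.

We write $X_a^b=(X_a,\dots,X_b)$, and $P$ and $E$ refer to the law of the data. The Euclidean norm of a vector or matrix is $\|\cdot\|$. For a function $f$ of the regimes, $|f|_\infty$ is the supremum of $\|f\|$ over regime paths, with the data fixed. The symbol $\lesssim$ means inequality up to a constant factor.

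## 2 Model and Estimation

### 2.1 Statistical Model

**Assumption 1.** The observed process $(X_t)_{t\in\mathbb Z}$ is stationary and ergodic.

The regime space $\mathbb S$ is a compact metric space with a finite measure $\mu$ of full support. The main case is a finite set with counting measure. For $\theta\in\Theta\subset\mathbb R^d$, the model gives $S_t$ the conditional $\mu$-density $Q_\theta(X_{t-1},S_{t-1},\cdot)$, and gives $X_t$ the conditional density $p_\theta(X_{t-1},S_t,\cdot)$. Set
$$M_t^\theta(s,s')=Q_\theta(X_{t-1},s,s')\,p_\theta(X_{t-1},s',X_t),\qquad M^\theta_{a,b}=M^\theta_{a+1}\cdots M^\theta_b .$$
Kernels are multiplied by integrating against $\mu$, and $|M|=\max_s(M1)(s)$ is a submultiplicative norm. The proofs never use that the densities integrate to one, so partial likelihoods are covered too.

**Assumption 2.** $\Theta$ is compact, $(\theta,s,s')\mapsto M_1^\theta(s,s')$ is a.s. continuous, and $E\sup_\theta\log^+|M_1^\theta|<\infty$.

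A nonnegative kernel $M$ is *allowable* if no section $M(s,\cdot)$ or $M(\cdot,s')$ is identically zero. We call $\theta$ *primitive* if $M_1^\theta$ is a.s. allowable and, for some $r$, the kernel $M^\theta_{0,r}$ is everywhere positive with positive probability. For finite $\mathbb S$ this is the condition of Hennion (1997).

### 2.2 Parameter Estimation

Let $\kappa$ be an initial law on $\mathbb S$, which may depend on $X_0$. The log-likelihood is
$$L_T(\theta)=\log\big(\kappa M^\theta_{0,T}1\big).$$
The estimator $\hat\theta_T$ is any measurable choice with $L_T(\hat\theta_T)\ge\sup_\Theta L_T-\eta_T$, where $\eta_T\to0$.

## 3 Consistency

We use the following form of the theorem of Kingman (1973). If a stationary ergodic subadditive process $F_{a,b}$ has $EF_{0,1}^+<\infty$, then $F_{0,T}/T\to\inf_nEF_{0,n}/n$ a.s. Hence
$$T^{-1}\log|M_{0,T}^\theta|\to\lambda(\theta):=\inf_n n^{-1}E\log|M^\theta_{0,n}|\in[-\infty,\infty)\quad\text{a.s.}$$
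The pseudo-true set is $\Theta_*=\arg\max_\Theta\lambda$. When the Kullback–Leibler criterion of PPS is finite and the data have a finite entropy rate, that criterion equals a constant minus $\lambda$.

**Theorem 1.** *Under Assumptions 1 and 2, $\Theta_*$ is nonempty and compact. Suppose that some point of $\Theta_*$ is primitive, or that $\mathbb S$ is finite and $\kappa$ a.s. has full support. Then $\operatorname{dist}(\hat\theta_T,\Theta_*)\to0$ a.s.*

The proof, in Appendix A.1, adapts the argument of Leroux (1992). Under the second alternative, $\Theta$ may include reducible and periodic chains.

## 4 Asymptotic Distribution Theory

**Assumption 3.** $\Theta_*=\{\theta_*\}$, where $\theta_*$ is primitive and interior to $\Theta$.

This implies $\lambda(\theta_*)>-\infty$. We drop the superscript $\theta$ when $\theta=\theta_*$.

**Assumption 4.** For some $\delta\in(0,1]$ and all $\|v\|\le\delta$, we have $\theta_*+v\in\Theta$ and
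$$M_t^{\theta_*+v}=M_t\,e^{\phi_t(v)}\quad\text{pointwise},$$
where $\phi_t(v)=\phi(v,X_{t-1},X_t,s,s')$ and $\phi_t(0)=0$. The function $\phi_t$ and its first two $v$-derivatives are continuous in $(v,s,s')$. With
$$g_t=\nabla\phi_t(0),\quad h_t=\nabla^2\phi_t(0),\quad G_t=1+|g_t|_\infty,\quad H_t=\sup_{\|v\|\le\delta}|\nabla^2\phi_t(v)|_\infty,$$
we have $EG_1^2<\infty$ and $EH_1<\infty$.

**Remark 1 (Discussion of Assumptions 2–4).** The moment in Assumption 2 is finite whenever the densities are bounded. Assumption 4 asks for two moments of the complete-data score and one moment of its derivative, whereas PPS require at least two of each. There is no condition on ratios of regime densities and no quantitative lower bound on $Q_\theta$.

Primitivity cannot be replaced by irreducibility. Fit two deterministically alternating regimes, with laws $\mathcal N(\pm\theta,1)$ and uniform $\kappa$, to i.i.d. standard normal data. Then $L_T(u/\sqrt T)-L_T(0)=\log\cosh(u\xi_T)-u^2/2$ with $\xi_T\sim\mathcal N(0,1)$, which is not asymptotically quadratic. △

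We regard $\phi_t$, $g_t$ and $h_t$ as functions of $(S_{t-1},S_t)$. Let $\Pi_{a,b}$ be the model's law of $S_a^b$ given $X_a^b$ at $\theta_*$, with initial law proportional to $\mu$. Define the smoothed score and its normalized sum by
$$\psi_t=\lim_{k\to\infty}\Pi_{t-k-1,t+k}\,g_t,\qquad \Psi_T=T^{-1/2}\sum_{t=1}^T\psi_t .$$
Appendix A.2 shows that the limit exists a.s. The sequence $(\psi_t)$ is stationary and ergodic, and $\|\psi_t\|\le G_t$.

**Theorem 2.** *Under Assumptions 1–4, $E\psi_1=0$ and $\nabla L_T(\theta_*)=\sum_{t=1}^T\psi_t+O_P(1)$. There is a symmetric matrix $A$ such that, for every $C<\infty$,*
$$\sup_{\|u\|\le C}\big\|T^{-1}\nabla^2L_T(\theta_*+u/\sqrt T)+A\big\|=o_P(1).\tag{1}$$
*Consequently, uniformly over $\|u\|\le C$,*
$$L_T(\theta_*+u/\sqrt T)-L_T(\theta_*)=u^\top\Psi_T-\tfrac12u^\top Au+o_P(1).$$

To locate the estimator, the expansion must extend beyond the scale $T^{-1/2}$, and this is where dependence matters. Let
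$$\alpha_n=\sup\big\{|P(F\cap F')-P(F)P(F')|:\ F\in\sigma(X_{-\infty}^0),\ F'\in\sigma(X_n^\infty)\big\}.$$
For a random variable $\xi$, let $q_\xi(z)=\inf\{y\ge0:P(|\xi|>y)\le z\}$. Put $q=q_{G_1}$ and
$$c_n=\int_0^{\alpha_n}q(z)^2\,dz .$$

**Theorem 3.** *Suppose Assumptions 1–4 hold and $c_n=O(1/n)$. Then, for every $\delta_T\to0$,*
$$\sup_{\|v\|\le\delta_T}\frac{\big|L_T(\theta_*+v)-L_T(\theta_*)-\sqrt T\,v^\top\Psi_T+\frac T2v^\top Av\big|}{1+T\|v\|^2}=o_P(1).\tag{2}$$
*If $A$ is also positive definite, then*
$$\sqrt T(\hat\theta_T-\theta_*)=A^{-1}\Psi_T+o_P(1+\|\Psi_T\|).$$

For inference, let $\hat\psi_t$ be the conditional mean of $\nabla_\theta\log M_t^\theta(S_{t-1},S_t)$ given $X_0^T$, computed in the model at $\theta=\hat\theta_T$. These are smoothed scores, whereas the covariance estimator of PPS uses predictive scores. For an integer bandwidth $\ell=\ell_T$, set
$$\hat A=-T^{-1}\nabla^2L_T(\hat\theta_T),\qquad \hat\Sigma=T^{-1}\sum_{i,t=1}^T\Big(1-\frac{|i-t|}{\ell}\Big)^+\hat\psi_i\hat\psi_t^\top .$$
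The weights are those of Newey and West (1987).

**Theorem 4.** *Suppose Assumptions 1–4 hold, $A$ is positive definite, and $\sum_nc_n<\infty$.*

*(a) The series $\Sigma=\sum_{n\in\mathbb Z}E[\psi_0\psi_n^\top]$ converges absolutely, and*
$$\sqrt T(\hat\theta_T-\theta_*)\Rightarrow\mathcal N(0,A^{-1}\Sigma A^{-1}).$$

*(b) If $\ell\to\infty$ and $\ell/T\to0$, then $\hat A\to A$ and $\hat\Sigma\to\Sigma$ in probability.*

**Remark 2 (Discussion of the mixing conditions).** For bounded $G_1$, the conditions of Theorems 3 and 4 are $\alpha_n=O(1/n)$ and $\sum\alpha_n<\infty$. If $EG_1^p<\infty$ with $p>2$, they follow from $\alpha_n=O(n^{-p/(p-2)})$ and $\sum n^{2/(p-2)}\alpha_n<\infty$, respectively. For geometrically mixing data, as in PPS, $E[G_1^2\log G_1]<\infty$ suffices for both (see Doukhan, Massart and Rio, 1994). △

**Example (Gaussian switching autoregression).** Fit the two-regime model
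$$X_t=a(S_t)+\Phi X_{t-1}+\Omega(S_t)^{1/2}\varepsilon_t$$
with Gaussian errors and logistic or probit transition probabilities. Let $\Theta$ be compact with every $\Omega(s)$ nonsingular. Then Assumption 2 holds, every $\theta$ is primitive, and $G_1+H_1\lesssim1+\|X_0\|^2+\|X_1\|^2$.

Suppose the pseudo-true value is unique and interior. Theorem 2 then applies to all stationary ergodic data with $E\|X_0\|^4<\infty$. If $A$ is positive definite, Theorem 4 applies to all geometrically mixing data with $E[\|X_0\|^4\log^+\|X_0\|]<\infty$. The exponential moments and eigenvalue restrictions in the corresponding example of PPS are not needed. Models with lagged regimes, such as Filardo's, are covered by stacking regimes, which preserves primitivity. △

## 5 Optimality of the Mixing Conditions

**Theorem 5.** *Let $(a_n)$ be positive and nonincreasing. In each of the following cases there are a model and a data process that satisfy Assumptions 1–4, with finite $\mathbb S$, positive transition probabilities, bounded $G_1$ and $H_1$, $A>0$, and $c_n=O(a_n)$, and for which the stated conclusion holds.*

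*(a) If $\sup_nna_n=\infty$, then $\Psi_T$ has a nondegenerate normal limit but $\sqrt T(\hat\theta_T-\theta_*)$ is not tight.*

*(b) If $\sum_na_n=\infty$, then $\sqrt T(\hat\theta_T-\theta_*)$ is not tight.*

Thus the bound $c_n=O(a_n)$ guarantees asymptotic linearity exactly when $\sup_n na_n<\infty$, and asymptotic normality exactly when $\sum a_n<\infty$.

Part (b) is a known phenomenon for sample means (Doukhan, Massart and Rio, 1994; Bradley, 1997), and is included for completeness. Part (a) is caused by the hidden regimes. Rare spells in which the covariates almost freeze the chain create a second peak in the likelihood, outside every $T^{-1/2}$-neighborhood of $\theta_*$.

## A Appendix: Proofs

### A.1 Consistency

*Proof of Theorem 1.* Fix $\theta_0$ and $c>\lambda(\theta_0)$, and choose $n$ with $E\log|M_{0,n}^{\theta_0}|<nc$. By continuity and monotone convergence, $E\sup_{\theta\in N}\log|M_{0,n}^\theta|<nc$ for some neighborhood $N$ of $\theta_0$. Hence $\lambda<c$ on $N$. So $\lambda$ is upper semicontinuous, and $\Theta_*$ is nonempty and compact.

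Kingman's theorem, applied to $\sup_N\log|M^\theta_{a,b}|$, gives $\limsup T^{-1}\sup_NL_T<c$ a.s. Let $K=\{\theta:\operatorname{dist}(\theta,\Theta_*)\ge\epsilon\}$. If $K$ is nonempty, a finite cover by such neighborhoods yields
$$\limsup T^{-1}\sup_KL_T<\max_\Theta\lambda\quad\text{a.s.}$$

It remains to find $\theta\in\Theta_*$ with $T^{-1}L_T(\theta)\to\lambda(\theta)$ a.s. Under the second alternative this follows from $\kappa M1\ge|M|\min_s\kappa(s)$.

Now let $\theta$ be primitive. The product of a positive and an allowable kernel, in either order, is positive. By ergodicity, $M^\theta_{0,n}>0$ for some random $n$. For $T\ge n$,
$$\frac{\min M^\theta_{0,n}}{\max M^\theta_{0,n}}\,|M^\theta_{0,T}|\le\kappa M^\theta_{0,T}1\le|M^\theta_{0,T}|,$$
which gives the claim. ∎

### A.2 Mixing Results

Assumptions 1–4 are in force in A.2 and A.3. For an allowable continuous kernel $M$, let
$$\Delta(M)=\max\log\frac{M(s_1,s_1')M(s_2,s_2')}{M(s_1,s_2')M(s_2,s_1')}$$
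if $M>0$, and $\Delta(M)=\infty$ otherwise. Put $\rho(M)=\tanh(\Delta(M)/4)$.

Give the positive continuous functions the projective distance $\operatorname{osc}\log(f/f')$. By the theorem of Birkhoff (1957), the map $f\mapsto Mf$ has image of diameter $\Delta(M)$ and Lipschitz constant $\rho(M)$. Thus $\rho$ is submultiplicative. It is also invariant under transposition. We use the following elementary fact repeatedly.

**(F)** If a transition density has the form $f(s)M(s,s')f'(s')$ with $f,f'>0$, then any two mixtures of its rows have density ratio at most $e^{\Delta(M)}$. They assign to any set probabilities that differ by at most $\rho(M)$.

Indeed, the log-ratio of two rows has oscillation at most $\Delta$, and both rows integrate to one. The odds of a set therefore differ by a factor of at most $e^\Delta$, so its probabilities differ by at most $\tanh(\Delta/4)$.

Write $\Delta_{a,b}=\Delta(M_{a,b})$ and $\rho_{a,b}=\rho(M_{a,b})$, with $\rho_{a,b}=1$ for $b\le a$. By Kingman's theorem for $\log\rho_{a,b}$, both $\rho_{0,n}$ and $\rho_{-n,0}$ decay exponentially a.s. Since $G_t=o(|t|)$ a.s.,
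$$\sum_{t>0}G_t\rho_{0,t-1}+\sum_{t\le0}G_t\rho_{t,0}<\infty\quad\text{a.s.}\tag{3}$$
These sums need not be integrable.

For a nonzero finite measure $\nu$ and a positive continuous function $w$, consider the Markov law of $S_a^b$ proportional to
$$\nu(ds_a)\prod_{t=a+1}^b\big[M_t(s_{t-1},s_t)\mu(ds_t)\big]\,w(s_b).\tag{4}$$
Its restriction to a subinterval has the same form. The choice $(\nu,w)=(\mu,1)$ gives $\Pi_{a,b}$. The choice $(\kappa,1)$ on $[0,T]$ gives a law that we call $\Pi_T$, and
$$L_T(\theta_*+v)-L_T(\theta_*)=\log\Pi_T\exp\sum_{t=1}^T\phi_t(v).\tag{5}$$

As $n\to\infty$, the functions $\mu M_{t-n,t}$ and $M_{t,t+n}1$ are Cauchy in the projective distance. After normalization they converge to positive continuous functions $w_t^-$ and $w_t^+$. The laws (4) with $(\nu,w)=(w_a^-\mu,w_b^+)$ are consistent, and they define a Markov law $\Pi$ on $\mathbb S^{\mathbb Z}$. This construction commutes with shifts of the data. Conditioning on $S_t=s$ is defined for every $s$ through the transition densities.

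**Lemma 1.** *Let $f_t$ be bounded functions of $(S_{t-1},S_t)$, and let $\Pi',\Pi''$ be laws of the form (4) on $[a,b]$.*

*(i) For $a\le i<t\le b$, we have $\|\Pi'[f_t\mid S_i]-\Pi'f_t\|\le2|f_t|_\infty\rho_{i,t-1}$.*

*(ii) If the measure $\nu$ of $\Pi''$ has a positive continuous density, then*
$$\|\Pi'f_t-\Pi''f_t\|\le2|f_t|_\infty(\rho_{a,t-1}+\rho_{t,b}).$$

*(iii) For $T>2n$, the laws of $S_n^{T-n}$ under $\Pi_T$ and $\Pi$ have log density ratio bounded in absolute value by $\Delta_{0,n}+\Delta_{T-n,T}$. Hence, for real $f_1,\dots,f_T$,*
$$\Big|\log\Pi_Te^{\sum f_t}-\log\Pi e^{\sum f_t}\Big|\le\Delta_{0,n}+\Delta_{T-n,T}+2\sum_{t\le n\text{ or }t>T-n}|f_t|_\infty .$$

*Proof.* Part (i) is (F) for the transition from $S_i$ to $S_{t-1}$.

For (ii), pass from $\Pi'$ to $\Pi''$ in two steps. Changing $\nu$ preserves the forward transitions, and then changing $w$ preserves the backward ones. Apply (F) at each step.

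For (iii), write both laws in the form (4) on $[n,T-n]$. Their left boundary functions are within projective distance $\Delta_{0,n}$, and their right ones within $\Delta_{T-n,T}$. This bounds the density ratio. Deleting the $2n$ edge terms gives the display. ∎

By (ii), the limit defining $\psi_t$ exists and equals $\Pi g_t$.

**Lemma 2.** *Let $f_t=f((X_{t+j})_{j\in\mathbb Z},S_{t-1},S_t)$ with $E\Pi\|f_1\|<\infty$. Then $\Pi\|T^{-1}\sum_{t=1}^Tf_t-E\Pi f_1\|\to0$ a.s.*

*Proof.* Truncation and the ergodic theorem reduce the claim to bounded $f$. The $\Pi$-mean of the average tends to $E\Pi f_1$. By Lemma 1(i), its $\Pi$-variance is $\lesssim T^{-2}\sum_{1\le i\le t\le T}\rho_{i,t-1}$. The upper limit of this quantity is at most $E\rho_{0,n}$ for every $n$, and $E\rho_{0,n}\to0$. ∎

We also use the inequality of Rio (1993). If $\xi$ is a function of $X_{-\infty}^0$ and $\xi'$ is a function of $X_n^\infty$, then
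$$|\operatorname{Cov}(\xi,\xi')|\le4\int_0^{\alpha_n}q_\xi q_{\xi'},\qquad E\big|E[\xi'\mid X_{-\infty}^0]-E\xi'\big|\le4\int_0^{\alpha_n}q_{\xi'}.\tag{6}$$
The second bound follows from the first by taking $\xi$ to be a sign. Since $G_1\ge1$, we have $\alpha_n\le\int_0^{\alpha_n}q\le c_n$.

Fix $r$ and $C_0>0$ with $P(\Delta_{0,r}\le C_0)>0$. Call $t$ *good* if $\Delta_{t,t+r}\le C_0$. Let $\tau_0<\tau_1<\cdots$ be the nonnegative good times, and put $\Gamma_i=\sum_{\tau_i<t\le\tau_{i+1}}G_t$.

**Lemma 3.** *If $c_n=O(1/n)$, then*
$$\Xi_T:=\sup_{x>0}\ x\sum_{i:\,\tau_{i+1}\le T}(\Gamma_i-x)^+=O_P(T).$$

*Proof.* **Step 1: long gaps.** For $N\ge r$, let $J_t^N$ indicate that $[t,t+N]$ contains no good time. It is a function of $X_t^{t+2N}$. Its mean $\bar J_N$ decreases to zero and satisfies $\bar J_{4N}\le\bar J_N^2+\alpha_N$. Eventually $4N\bar J_{4N}\le N\bar J_N/2+4N\alpha_N$, so $\bar J_N=O(1/N)$.

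Put
$$\chi_t^N=\max\{J^N_{t+N}J^N_{t+4N},\ J^N_{t-4N}J^N_{t-7N}\}.$$
This is a function of $X_{t-7N}^{t+7N}$. It equals one if $t\in(\tau_i,\tau_{i+1}]$ and $\tau_{i+1}-\tau_i\ge16N$. By (6), for any function $F\ge0$ of $(X_{t-1},X_t)$,
$$E[F\chi_t^N]\lesssim(N^{-2}+\alpha_N)EF+\int_0^{\alpha_N}q_F.\tag{7}$$

**Step 2: decomposition.** Let $x$, $n$ and $N$ range over $1,2,4,\dots$, and fix one such number $n_0\ge r$. Let $n=n(x)$ be the least $n\ge n_0$ with $2n\,q(\alpha_{2n})>x$. Then
$$\int_0^{\alpha_k}q\le\frac{2n}{x}c_k\lesssim\frac n{xk}\qquad\text{for all integers }k\ge2n.\tag{8}$$

Define $\xi_t^n=G_t1\{G_t>x/n\}$, and $\xi_t^N=G_t1\{G_t>x/N\}\chi_t^N$ for $N\ge2n$. Let $Y_{x,N}=xT^{-1}\sum_{t=1}^T\xi_t^N$. Each gap $\tau_{i+1}-\tau_i$ is less than $32n$ or lies in $[16N,32N)$ for some $N\ge2n$. Hence
$$xT^{-1}\sum_{i:\,\tau_{i+1}\le T}(\Gamma_i-32x)^+\le\sum_{N\ge n}Y_{x,N}.\tag{9}$$

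We claim that
$$E(\xi_t^N)^2\lesssim\frac1N,\qquad EY_{x,N}\lesssim\frac nN+b_{x,N},\qquad b_{x,N}:=\frac{x}{N^2}E[G_11\{G_1>x/N\}].\tag{10}$$
For $N\ge2n$ both bounds follow from (7) and (8). For $N=n=n_0$ the first is trivial. For $N=n>n_0$, minimality gives $q(\alpha_n)\le x/n$, so $P(G_1>x/n)\le\alpha_n$ and $E(\xi_t^n)^2\le c_n$. The second bound for $N=n$ follows from $x\xi_t^n\le n(\xi_t^n)^2$.

Summing a geometric series gives $\sum_xb_{x,N}\le2EG_1^2/N$. Therefore $\sum_{x,N}b_{x,N}<\infty$.

**Step 3: uniformity in $x$.** Let $x\le\sqrt T$ and $k=\lceil2N\sqrt T/x\rceil$. The variables $\xi_t^N-E[\xi_t^N\mid X_{-\infty}^{t-7N-k}]$ are orthogonal at lags of at least $8k$. By (10), their sum over $1\le t\le T$ has second moment $\lesssim Tk/N$. By (6) and (8), each conditional expectation is within $O(n/(xk))$ of its mean in $L^1$. Thus
$$E|Y_{x,N}-EY_{x,N}|\lesssim x\sqrt{k/(NT)}+n/k\lesssim(x/\sqrt T)^{1/2}.$$
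The left side is also at most $2EY_{x,N}$. Combining the two bounds,
$$E|Y_{x,N}-EY_{x,N}|\lesssim b_{x,N}+(n/N)^{1/2}(x/\sqrt T)^{1/4}.$$

The sum of the right side over $x\le\sqrt T$ and $N\ge n(x)$ is bounded uniformly in $T$. So is $\sup_x\sum_NEY_{x,N}$. Hence the maximum of (9) over dyadic $x\le\sqrt T$ has bounded mean.

By monotonicity in $x$, the supremum in the lemma, restricted to real $x\le C\sqrt T$, is $O_P(T)$ for each $C$. For $x\le32$, use the bound $32\sum_{t\le T}G_t$. Finally, (9) and Markov's inequality give
$$P\Big(\max_{\tau_{i+1}\le T}\Gamma_i>33x\Big)\lesssim T/x^2$$
for every dyadic $x$. So the range $x>C\sqrt T$ contributes nothing, except with probability $O(C^{-2})$. ∎

### A.3 Asymptotic Distribution Theory

Put $W_{a,b}=\sum_{a<t\le b}(g_t-\psi_t)$ and $Z_T=T^{-1/2}W_{0,T}$. In the next lemma, the maximality of $\theta_*$ takes the place of a mixing condition.

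**Lemma 4.** *$E\psi_1=0$, and $\Pi e^{u^\top Z_T}=O_P(1)$ for every $u\in\mathbb R^d$.*

*Proof.* Fix $\|v\|\le\delta$ and let $K_{a,b}=\log\Pi e^{v^\top W_{a,b}}$. By Jensen's inequality, $K_{a,b}\ge0$. Taylor's theorem, (5) and Lemma 1(iii) give
$$K_{0,T}\le L_T(\theta_*+v)-L_T(\theta_*)-v^\top\sum_{t=1}^T\psi_t+\tfrac12\|v\|^2\sum_{t=1}^TH_t+O_P(1).$$
Since $\lambda(\theta_*+v)\le\lambda(\theta_*)=\lim T^{-1}L_T(\theta_*)$,
$$0\le T^{-1}K_{0,T}\le-v^\top E\psi_1+\tfrac12\|v\|^2EH_1+o_P(1).\tag{11}$$
This holds for all small $v$, so $E\psi_1=0$.

We now turn (11) into a bound for each fixed $T$. For a time $b$, let $b'>b$ be the first time with $M_{b,b'}>0$, and set
$$D_b=\Delta_{b,b'}+4\sum_{b<t\le b'}G_t.$$
This sequence is stationary and a.s. finite. Deleting the terms with $t\le b'$ and applying (F) shows that $s\mapsto\log\Pi[e^{v^\top W_{b,c}}\mid S_b=s]$ has oscillation at most $D_b$, for every $c\ge b$. The Markov property then gives
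$$K_{a,c}\ge K_{a,b}+K_{b,c}-D_b\qquad(a\le b\le c).\tag{12}$$

Fix $T$ and let
$$Y_j=\big(K_{jT,(j+1)T}-D_{jT}-D_{(j+1)T}\big)^+.$$
Cut $(0,nT]$ at the endpoints of the blocks with $Y_j>0$. Apply (12) at these cuts, and use $K\ge0$ on the remaining pieces. This gives $\sum_{0\le j<n}Y_j\le K_{0,nT}$.

By the ergodic theorem for nonnegative stationary sequences, $n^{-1}\sum_{j<n}Y_j$ converges a.s. to a variable with mean $EY_0$. By (11), that variable is at most $\frac12T\|v\|^2EH_1$. So $EY_0\le\frac12T\|v\|^2EH_1$ for every $T$ and every $\|v\|\le\delta$.

Now take $v=u/\sqrt T$. Then $K_{0,T}\le Y_0+D_0+D_T=O_P(1)$. ∎

Following Gordin's method, define
$$U_t(s)=\sum_{j>t}\Pi[g_j-\psi_j\mid S_t=s],\qquad m_t=g_t-\psi_t+U_t(S_t)-U_{t-1}(S_{t-1}).$$
By Lemma 1(i) and (3),
$$|U_t|_\infty\le R_t:=2\sum_{j>t}G_j\rho_{t,j-1}<\infty\quad\text{a.s.}$$
For fixed data, each $m_t$ is bounded, and $(m_t)$ is a martingale difference sequence under $\Pi$.

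**Lemma 5.** *The matrix $V=E\Pi[m_1m_1^\top]$ is finite, and $\Pi_Te^{u^\top Z_T}\to e^{u^\top Vu/2}$ in probability for every $u$.*

*Proof.* Lemma 4 implies $\Pi\|Z_T\|^2=O_P(1)$. Moreover, $Z_T$ differs from $T^{-1/2}\sum_{t=1}^Tm_t$ by at most $T^{-1/2}(R_0+R_T)=o_P(1)$. By orthogonality, $T^{-1}\sum_{t=1}^T\Pi\|m_t\|^2=O_P(1)$. The ergodic theorem then forces $E\Pi\|m_1\|^2<\infty$.

For almost every data sequence, Lemma 2 gives $T^{-1}\sum\Pi[m_tm_t^\top\mid S_{t-1}]\to V$ in $\Pi$-probability. The ergodic theorem gives
$$T^{-1}\sum_{t=1}^T\Pi\big[\|m_t\|^21\{\|m_t\|>\epsilon\sqrt T\}\big]\to0\qquad\text{for all }\epsilon>0.$$
These are the two hypotheses of the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1). Hence $T^{-1/2}\sum m_t\Rightarrow\mathcal N(0,V)$ under $\Pi$.

It follows that $\Pi\min\{e^{u^\top Z_T},C\}$ tends in probability to its Gaussian value. The truncation error is at most $C^{-1}\Pi e^{2u^\top Z_T}=C^{-1}O_P(1)$. This proves the limit under $\Pi$. Lemma 1(iii), with $T\to\infty$ and then $n\to\infty$, transfers it to $\Pi_T$. ∎

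*Proof of Theorem 2.* By (5), $\nabla L_T(\theta_*)=\sum_{t=1}^T\Pi_Tg_t$. Lemma 1(ii), (3) and stationarity give
$$\sum_{t=1}^T\|\Pi_Tg_t-\psi_t\|=O_P(1).\tag{13}$$

Let $B=-E\Pi h_1$ and $A=B-V$. Consider the function of the regimes
$$\varepsilon_T=\sup_{\|v\|\le C/\sqrt T}\Big\|T^{-1}\sum_{t=1}^T\nabla^2\phi_t(v)+B\Big\|.$$
Clearly $|\varepsilon_T|_\infty=O_P(1)$. Dominated convergence gives $E\sup_{\|v\|\le\delta'}|\nabla^2\phi_1(v)-h_1|_\infty\to0$ as $\delta'\to0$. With Lemma 2, this yields $\Pi\varepsilon_T\to0$. After deleting edge terms, Lemma 1(iii) gives $\Pi_T\varepsilon_T=o_P(1)$.

Let $\Pi_T^u$ be the conditional law of the regimes at $\theta_*+u/\sqrt T$, where $\|u\|\le C$. Its $\Pi_T$-density $\Lambda_T^u$ is proportional to $\exp(u^\top Z_T+e_1)$ with $|e_1|\le C^2\varepsilon_T$. Differentiating (5) twice, as in Louis (1982), gives
$$T^{-1}\nabla^2L_T(\theta_*+u/\sqrt T)=-B+\Pi_T^ue_2+\operatorname{Var}_{\Pi_T^u}(Z_T+e_3),$$
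where $\|e_2\|\le\varepsilon_T$ and $\|e_3\|\le C\varepsilon_T$.

By Lemma 5, $\Pi_Te^{c\|Z_T\|}=O_P(1)$ for every $c$. The Cauchy–Schwarz inequality therefore lets us delete $e_1,e_2,e_3$ with an error that is $o_P(1)$ uniformly in $u$. What remains is
$$-B+\nabla_u^2\log\Pi_Te^{u^\top Z_T}.$$

Convergence of moment generating functions on $\mathbb R^d$ implies locally uniform convergence of them and of their derivatives. Apply this along subsequences on which Lemma 5 holds a.s. for all rational $u$. The last display then tends to $-B+V$ in probability, uniformly on $\|u\|\le C$. This proves (1), and Taylor's theorem gives the expansion. The same argument shows that
$$\sup_{\|u\|\le C}\Pi_T[(\Lambda_T^u)^2]=O_P(1).\qquad∎\tag{14}$$

*Proof of Theorem 3.* Fix an integer $n$. Let $\sigma_j$ be the first good time not less than $jn$, and let $I_j=(\sigma_j,\sigma_{j+1}]$, which may be empty. Put
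$$\zeta_j=\sum_{t\in I_j}m_t,\qquad b_j=|\zeta_j|_\infty.$$
These blocks form a stationary sequence in $j$. Sums over $j$ run over $0\le j<\lfloor T/n\rfloor$.

**Step 1: large blocks.** We show that, for fixed $n$,
$$\sup_{x>0}\ x\sum_jb_j1\{b_j>x\}=O_P(T).\tag{15}$$

Submultiplicativity gives $\rho_{\tau_i,\tau_{i+k}}\le\tanh(C_0/4)^{\lfloor k/r\rfloor}$. Hence $R_{\tau_i}\lesssim\sum_{k\ge0}\gamma^k\Gamma_{i+k}$ for some $\gamma\in(0,1)$.

A nonempty $I_j$ equals $(\tau_i,\tau_{i'}]$ with $i<T$ and $i'\le i+n$, and different blocks have different $i$. Thus
$$b_j\le2\sum_{t\in I_j}G_t+R_{\tau_i}+R_{\tau_{i'}}\le C_n\sum_{k\ge0}\gamma^k\Gamma_{i+k}.$$

By the ergodic theorem, $\tau_i/i$ tends to a constant and $1\le\Gamma_i=O(i)$ a.s. So for large $T$ we may drop the terms with $k>T$, at the cost of doubling $C_n$. Convexity then gives, for a constant $C_n'$ and all $x>0$,
$$\sum_j(b_j-x)^+\le C_n'\sum_{i<2T}(\Gamma_i-x/C_n')^+\le (C_n')^2\,\Xi_{\tau_{2T}}/x.$$
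Since $b1\{b>x\}\le2(b-x/2)^+$, Lemma 3 yields (15).

**Step 2: conditional second moments.** Define
$$\Omega_j=\max_s\Pi[\|\zeta_j\|^2\mid S_{\sigma_j}=s]+\sum_{t\in I_j}(H_t+\|A\|),\qquad \omega_j=\max_s\Big\|\sum_{t\in I_j}\Pi[f_t\mid S_{\sigma_j}=s]\Big\|,$$
where $f_t=m_tm_t^\top+h_t+A$. By orthogonality, $\omega_j\le\Omega_j$. We claim that $E\Omega_0<\infty$, and that $E\omega_0=o(n)$ as $n\to\infty$.

Let $a$ be good. For $t>a+r$, (F) gives $\Pi[\|m_t\|^2\mid S_a=s]\le e^{C_0}\Pi\|m_t\|^2$. The first $r$ terms sum to
$$\mathcal V(s):=\sum_{a<t\le a+r}\Pi[\|m_t\|^2\mid S_a=s]=\operatorname{tr}\operatorname{Var}_\Pi\big(W_{a,a+r}+U_{a+r}(S_{a+r})\mid S_a=s\big).$$
By (F), the conditional variances of $U_{a+r}(S_{a+r})$ for two values of $s$ differ by a factor of at most $e^{C_0}$. Also $\|W_{a,a+r}\|\le2\sum_{a<t\le a+r}G_t$. Hence $\mathcal V(s)\lesssim\mathcal V(s')+\sum_{a<t\le a+r}G_t^2$ for all $s,s'$.

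Averaging over $s'$ under $\Pi$ shows that $\Omega_j\le\sum_{t\in I_j}Y_t$, where
$$Y_t=C_1\Big(H_t+\sum_{i=t}^{t+r}\big(G_i^2+\Pi\|m_i\|^2\big)\Big)$$
and $C_1$ does not depend on $n$. This variable is integrable by Lemma 5. Applying the ergodic theorem both in $j$ and in $t$ gives $E\sum_{t\in I_0}Y_t=nEY_1$. So $E\Omega_0<\infty$. Moreover, $n^{-1}\sum_{I_0}Y_t$ converges a.s. to its constant mean, so it is uniformly integrable.

Next, $E\Pi f_1=V-B+A=0$. For large $t$, (F) gives
$$\|\Pi[f_t\mid S_{\sigma_0}=s]-\Pi f_t\|\le(e^{\Delta_{\sigma_0,t-1}}-1)\,\Pi\|f_t\|,$$
and $\Delta_{\sigma_0,t-1}\to0$. By the ergodic theorem, $\omega_0/n\to0$ a.s. Uniform integrability completes the claim.

**Step 3: the expansion.** Let
$$F_t(v)=v^\top m_t+\phi_t(v)-v^\top g_t+\tfrac12v^\top Av.$$
By (5) and Lemma 1(iii), the numerator in (2) equals $|\log\Pi\exp\sum_{t=1}^TF_t(v)|+o_P(1)$, uniformly on $\|v\|\le\delta_T$. By stationarity, replacing $(0,T]$ by $\bigcup_jI_j$ costs $O_P(\delta_T)$. Conditioning block by block, we bound the numerator by $\sum_jk_j(v)+o_P(1)$, where
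$$k_j(v)=\max_s\Big|\log\Pi\Big[\exp\sum_{t\in I_j}F_t(v)\ \Big|\ S_{\sigma_j}=s\Big]\Big|.$$

We always have $k_j(v)\le\|v\|b_j+\|v\|^2\Omega_j$. For $C,\delta'>0$ set
$$e_j=\sup\big\{\|v\|^{-2}k_j(v):\ 0<\|v\|\le\delta',\ \|v\|b_j\le C\big\}.$$
The variable $\zeta_j$ has conditional mean zero, and $e^z\le1+z+e^Cz^2/2$ for $|z|\le C$. Together with Jensen's inequality, this gives $e_j\le e^C\Omega_j$. A second-order expansion at $v=0$, with the data fixed, gives $\lim_{\delta'\to0}e_j\le\omega_j$.

Apply (15) with $x=C/\|v\|$. We obtain
$$\sup_{0<\|v\|\le\delta'}\frac{\sum_jk_j(v)}{T\|v\|^2}\le\frac1T\sum_j\big(e_j+\Omega_j1\{b_j>C/\delta'\}\big)+\frac{O_P(1)}{C},$$
where the $O_P(1)$ term depends on $n$ but not on $C$ or $\delta'$. The mean of the first term is at most $n^{-1}E[e_0+\Omega_01\{b_0>C/\delta'\}]$. By dominated convergence, the limit of this bound as $\delta'\to0$ is at most $E\omega_0/n$. Choose $n$ large, then $C$ large, then $\delta'$ small. This proves (2).

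**Step 4: the estimator.** Let $\hat u=\sqrt T(\hat\theta_T-\theta_*)$ and $\tilde u=A^{-1}\Psi_T$. Both are $o_P(\sqrt T)$, by Theorem 1 and the ergodic theorem. So (2) applies to both for a suitable $\delta_T$. Comparing their likelihoods gives
$$\tfrac12(\hat u-\tilde u)^\top A(\hat u-\tilde u)\le\eta_T+o_P(1+\|\hat u\|^2+\|\tilde u\|^2).$$
Since $A$ is positive definite, $\|\hat u-\tilde u\|=o_P(1+\|\tilde u\|)$. ∎

*Proof of Theorem 4(a).* Let $\bar\rho_n=E\rho_{0,n}$, which decreases to zero. By (6), $\bar\rho_{3n}\le\bar\rho_n^2+4\alpha_n$. For large $i$,
$$3^{i+1}\bar\rho_{3^{i+1}}\le\tfrac12\,3^i\bar\rho_{3^i}+12\cdot3^i\alpha_{3^i}.$$
Since $\sum\alpha_n<\infty$, the condensation test gives $\sum\bar\rho_n<\infty$.

For $n\ge8$, put
$$j=\lfloor n/4\rfloor,\qquad \epsilon_t=\rho_{t-j-1,t-1}+\rho_{t,t+j}\le2,\qquad d_n=\bar\rho_{\lfloor n/8\rfloor}+c_{\lfloor n/8\rfloor}.$$
Then $\sum d_n<\infty$. Bound each $\rho$ in $\epsilon_t$ by its value on the half of the interval farther from $t$. Then (6) gives $E[G_t\epsilon_t]\lesssim d_n$. The windows $X_{-j-1}^j$ and $X_{n-j-1}^{n+j}$ are at least $j$ apart, so a second use of (6) gives
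$$E[G_0G_n(\epsilon_0+\epsilon_n)]\lesssim d_n.\tag{16}$$

Let $\psi_t^k=1\{G_t\le k\}\Pi_{t-k-1,t+k}g_t$ and $\psi_t^\infty=\psi_t$. By Lemma 1(ii), each $\psi_t^k$ is within $2G_t\epsilon_t$ of a function of $X_{t-j-1}^{t+j}$ bounded by $G_t$. From (6) and (16),
$$\|\operatorname{Cov}(\psi_0^k,\psi_n^{k'})\|\lesssim d_n\qquad\text{uniformly in }k,k'\le\infty.$$
So $\Sigma$ converges absolutely. Also $\psi_0^k\to\psi_0$ in $L^2$. By dominated convergence, the long-run covariance $\Sigma^k$ of $\psi^k$ tends to $\Sigma$, and
$$\sum_{n\in\mathbb Z}\|\operatorname{Cov}(\psi_0-\psi_0^k,\ \psi_n-\psi_n^k)\|\to0\qquad(k\to\infty).\tag{17}$$

A bounded stationary sequence with summable strong mixing coefficients satisfies the central limit theorem, with its long-run covariance (Ibragimov, 1962). This applies to each $\psi^k$ with $k<\infty$. Then (17) gives $\Psi_T\Rightarrow\mathcal N(0,\Sigma)$. Finally, $c_n$ is monotone and summable, so $c_n=O(1/n)$ and Theorem 3 applies. ∎

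*Proof of Theorem 4(b).* Since $\hat u$ is tight, (1) gives $\hat A\to A$. For a sequence $f_1,\dots,f_T$, extended by zero, let
$$\mathcal S(f)=\frac1{T\ell}\sum_{a\in\mathbb Z}\Big(\sum_{a<t\le a+\ell}f_t\Big)\Big(\sum_{a<t\le a+\ell}f_t\Big)^\top,\qquad \mathsf N(f)=\sqrt{\operatorname{tr}\mathcal S(f)}.$$
Then $\hat\Sigma=\mathcal S(\hat\psi)$, the map $\mathsf N$ is a seminorm, and
$$\|\mathcal S(f+f')-\mathcal S(f)\|\le \mathsf N(f')\big(2\mathsf N(f)+\mathsf N(f')\big).$$

**Step 1: $\mathcal S(\psi)\to\Sigma$.** Take $f_t=\psi_t^k-E\psi_t^k$. For complete blocks, the matrices $\ell^{-1}(\sum f_t)(\sum f_t)^\top$ have mean tending to $\Sigma^k$. Together with the central limit theorem, this makes them uniformly integrable. After truncation at a fixed level, their average has variance $O((\ell+k+\sum\alpha_n)/T)$ by (6). The incomplete blocks contribute $O(\ell/T)$ in mean. Thus $\mathcal S(f)\to\Sigma^k$ in probability. By (17), $E\mathsf N(\psi-f)^2\to0$ as $k\to\infty$, uniformly in $T$. This proves the step.

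**Step 2: $\mathsf N(\hat\psi-\psi)=o_P(1)$.** We may work on the event $\|\hat u\|\le C$. With $\Lambda=\Lambda_T^{\hat u}$,
$$\hat\psi_t-\psi_t=(\Pi_Tg_t-\psi_t)+\Pi_T\big[\Lambda\{\nabla\phi_t(\hat u/\sqrt T)-g_t\}\big]+\Pi_T\big[\Lambda(g_t-\Pi_Tg_t)\big].$$

We use two facts. First,
$$\mathsf N(f)^2\le T^{-1}\sum_t\|f_t\|\cdot\max_a\sum_{a<t\le a+\ell}\|f_t\|.$$
Second, for a stationary ergodic integrable sequence, the largest sum over a block of length $\ell=o(T)$ within $[1,T]$ is $o(T)$ a.s.

The first term of the decomposition is therefore negligible by (13). The second is negligible because its norm is at most $CH_t/\sqrt T$.

For the third, take one coordinate, and let $\bar W_a$ be the sum of $g_t-\Pi_Tg_t$ over $(a,a+\ell]\cap[1,T]$. The largest eigenvalue of a Gram matrix is at most its largest absolute row sum. With Lemma 1(i), this gives
$$\sum_a(\Pi_T[\Lambda\bar W_a])^2\le\Pi_T[\Lambda^2]\max_a\sum_{a'}|\Pi_T[\bar W_a\bar W_{a'}]|\le2\ell\,\Pi_T[\Lambda^2]\max_a\sum_{t\in(a,a+\ell]\cap[1,T]}Y_t',$$
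where $Y_t'=G_t\sum_{i\in\mathbb Z}G_i\,\rho_{\min(i,t),\,\max(i,t)-1}$. This variable is integrable by (16). By (14), the right side is $o_P(\ell T)$, as required. ∎

### A.4 Optimality

Both parts of Theorem 5 use one construction. Take increasing integers $N_k$ and numbers $\nu_k\ge0$, for $k\ge1$, with $\sum\nu_kN_k\le1/4$.

Independently at each $t\in\mathbb Z$, start at most one *candidate*. With probability $\nu_k$ it is the interval $[t,t+N_k)$, said to be of type $k$. A candidate is a *spell* if it meets no other candidate of equal or higher type. Spells are disjoint. A type-$k$ candidate fails to be a spell with probability at most $2\sum_{j\ge k}\nu_jN_j\le1/2$.

Attach an independent fair sign to each time. Outside spells, $Y_t$ is the sign of $t$. Inside a spell, $Y_t$ is the sign of the spell's first time. Let $X_t$ record $Y_t$, the type of the spell containing $t+1$ (zero if there is none), and whether $t+1$ starts a spell. As a shift-invariant function of an i.i.d. sequence, $X$ is stationary and ergodic.

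Let $n$ be large, and suppose that no candidate of length at least $n/5$ covers $1$, $\lfloor n/2\rfloor$ or $n$. Then deleting the candidates that start after $\lfloor n/2\rfloor$ does not change $X_{-\infty}^0$. Deleting the other candidates instead does not change $X_n^\infty$. The two modified sequences are independent. Therefore
$$\alpha_n\lesssim\sum_{k:\,N_k\ge n/5}\nu_kN_k.\tag{18}$$

*Proof of Theorem 5(a).* Put $\beta_k=10k$ and $\pi_k=e^{-\beta_k}$. Since $\sup_NNa_{5N}=\infty$, we can choose $N_k$ so that $\epsilon_k=\beta_k/N_k$ satisfies
$$\epsilon_1\le1/4,\qquad\epsilon_{k+1}\le\epsilon_k/2,\qquad\epsilon_k\le2^{-k}a_{5N_k}.$$
Let $\nu_k=\epsilon_k/(20N_k)$. Then $\sum\nu_kN_k\le1/40$ and $\nu_kN_k^2=\beta_k/20$. By (18), $\alpha_n=O(a_n)$.

**The model.** Take $\mathbb S=\{0,1\}$ and $\Theta=[-1,1]$.

- Outside spells, $S_t$ is a fresh fair coin and $Y_t\sim\mathcal N(\theta,1)$.
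- Inside spells, $Y_t\sim\mathcal N(\theta S_t,1)$.
- At the start of a type-$k$ spell, $S_t$ is drawn afresh from Bernoulli$(\pi_k)$. At each later time of the spell it is redrawn from this law with probability $1/N_k$, and is otherwise unchanged.

The other coordinates of $X_t$ have a fixed mass function proportional to $2^{-\text{type}}$. The law $\kappa$ is Bernoulli$(\pi_k)$ if time 1 lies in a type-$k$ spell, and is uniform otherwise. All kernels are positive and bounded. At $\theta=0$ we have $G_t\le2$ and $H_t\le1$, so $c_n=O(a_n)$.

The difference $L_T(\theta)-L_T(0)$ is a sum of separate contributions. A time outside spells contributes $\theta Y_t-\theta^2/2$. A complete type-$k$ spell with sign $y$ contributes $f_k(y\theta)$, where
$$f_k(\theta)=\log\mathsf E\exp\{(\theta-\theta^2/2)O_k\}.$$
Here $O_k\in[0,N_k]$ is the time spent in regime 1, and $\mathsf E$ refers to the regime chain, so $\mathsf EO_k=N_k\pi_k$. The at most two incomplete spells contribute $O_P(1)$.

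**The assumptions hold.** By convexity, $f_k(\theta)\le\log(1-\pi_k+\pi_ke^{N_k\theta})$. With $z=N_k|\theta|$, it follows that
$$\tfrac12\{f_k(\theta)+f_k(-\theta)\}\le\min\{z/2,\ \pi_k(\cosh z-1)\}.$$
Use the first bound when $\epsilon_k<2|\theta|$. Otherwise $z\le\beta_k/2$, and we use $\cosh z-1\le z^2e^z/2$. This gives
$$\lambda(\theta)-\lambda(0)\le-\frac{39}{80}\theta^2+\frac{|\theta|}{40}\sum_{\epsilon_k<2|\theta|}\epsilon_k+\frac{\theta^2}{40}\sum_k\beta_ke^{-\beta_k/2}\le-\frac{\theta^2}3,$$
because the two sums are at most $4|\theta|$ and $1$. So $\Theta_*=\{0\}$. Since $f_k''(0)\le N_k^2\pi_k$, we also have $A\ge39/40-\sum\beta_k\pi_k/20>0$.

The score is $\psi_t=Y_t$ outside spells and $\psi_t=\pi_kY_t$ in type-$k$ spells. Given the spells, and up to $O_P(1)$ end terms, $\sum_{t\le T}\psi_t$ is a sum of independent signs with weights $1$ and $N_k\pi_k$. Now $\sum\nu_kN_k^2\pi_k^2<\infty$. By the ergodic theorem, the sum of squared weights is asymptotic to a positive multiple of $T$, and the largest weight is $o(\sqrt T)$. Lindeberg's theorem gives a nondegenerate normal limit for $\Psi_T$.

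**The estimator escapes.** Take $T=\lceil1/\nu_k\rceil$ and $\theta=4\epsilon_k\le1$, and let $k\to\infty$. Then $T\theta^2/2\le160\beta_k+8$ and $\theta\sum_{t\le T}\psi_t=O_P(\sqrt{\beta_k})$.

Let $\mathcal K$ count the complete type-$k$ spells in $[1,T]$ with positive sign. The corresponding number of candidates is binomial with mean tending to $1/2$. The expected number of them that are not spells tends to zero. So $\mathcal K\Rightarrow\text{Poisson}(1/2)$.

The regime chain stays at 1 throughout a spell with probability at least $\pi_k/e$. Each of these $\mathcal K$ spells therefore contributes
$$f_k(\theta)\ge-\beta_k-1+N_k\theta/2=\beta_k-1,$$
while $\theta\sum\psi_t$ over such a spell is $4\beta_k\pi_k\le1$. By Jensen's inequality, every other contribution is at least the corresponding sum of $\theta\psi_t-\theta^2/2$. Hence
$$L_T(\theta)-L_T(0)\ge\mathcal K(\beta_k-2)-160\beta_k-8-O_P(\sqrt{\beta_k}).$$

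On $\{\mathcal K\ge200\}$ this tends to infinity in probability. By Theorem 2, however, $L_T-L_T(0)=O_P(1)$ uniformly on $[-C/\sqrt T,C/\sqrt T]$. So, for every $C$,
$$\liminf_kP(\sqrt T|\hat\theta_T|>C)\ge P(\text{Poisson}(1/2)\ge200)>0.\qquad∎$$

*Proof of Theorem 5(b).* Replacing $a_n$ by $\min\{a_n,1/n\}$ preserves divergence of the series, by monotonicity. So assume $a_n\to0$. Take $N_k=2^k$ and
$$\nu_kN_k=\frac{a_{5N_k}-a_{5N_{k+1}}}{4a_1}.$$
Then $\alpha_n=O(a_n)$ by (18), and $\sum\nu_kN_k^2=\infty$ by the condensation test.

Fit the one-regime model $Y_t\sim\mathcal N(\theta,1)$ with $\Theta=[-1,1]$ to the series $(Y_t)$. Then $\theta_*=0$, $A=1$, and $\sqrt T\hat\theta_T=T^{-1/2}\sum_{t\le T}Y_t+o(1)$.

Given the spells, $\sum_{t\le T}Y_t$ is a weighted sum of independent signs. Its conditional variance $v_T$ satisfies $v_T/T\to\infty$ a.s. by the ergodic theorem. By the Paley–Zygmund inequality, the sum is at least $\sqrt{v_T}/2$ in absolute value with conditional probability at least $3/16$. So $\sqrt T\hat\theta_T$ is not tight. ∎

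## References

Bickel, P. J., Y. Ritov and T. Rydén (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. *Ann. Statist.* 26, 1614–1635.

Birkhoff, G. (1957). Extensions of Jentzsch's theorem. *Trans. Amer. Math. Soc.* 85, 219–227.

Bradley, R. C. (1997). On quantiles and the central limit question for strongly mixing sequences. *J. Theoret. Probab.* 10, 507–555.

Douc, R. and E. Moulines (2012). Asymptotic properties of the maximum likelihood estimation in misspecified hidden Markov models. *Ann. Statist.* 40, 2697–2732.

Douc, R., E. Moulines and T. Rydén (2004). Asymptotic properties of the maximum likelihood estimator in autoregressive models with Markov regime. *Ann. Statist.* 32, 2254–2304.

Douc, R., E. Moulines and D. Stoffer (2014). *Nonlinear Time Series*. CRC Press.

Doukhan, P., P. Massart and E. Rio (1994). The functional central limit theorem for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* 30, 63–82.

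Filardo, A. J. (1994). Business-cycle phases and their transitional dynamics. *J. Bus. Econom. Statist.* 12, 299–308.

Gordin, M. I. (1969). The central limit theorem for stationary processes. *Soviet Math. Dokl.* 10, 1174–1176.

Hall, P. and C. C. Heyde (1980). *Martingale Limit Theory and Its Application*. Academic Press.

Hamilton, J. D. (1989). A new approach to the economic analysis of nonstationary time series and the business cycle. *Econometrica* 57, 357–384.

Hennion, H. (1997). Limit theorems for products of positive random matrices. *Ann. Probab.* 25, 1545–1587.

Huang, Y., C. Li and Q. Yao (2026). Estimation and inference for latent Markov models by Fourier recursions. arXiv:2609.07392.

Ibragimov, I. A. (1962). Some limit theorems for stationary processes. *Theory Probab. Appl.* 7, 349–382.

Kasahara, H. and K. Shimotsu (2019). Asymptotic properties of the maximum likelihood estimator in regime switching econometric models. *J. Econometrics* 208, 442–467.

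Kingman, J. F. C. (1973). Subadditive ergodic theory. *Ann. Probab.* 1, 883–909.

Leroux, B. G. (1992). Maximum-likelihood estimation for hidden Markov models. *Stochastic Process. Appl.* 40, 127–143.

Li, C. and Y. Liu (2023). Asymptotic properties of the maximum likelihood estimator in regime-switching models with time-varying transition probabilities. *Econom. J.* 26, 67–87. arXiv:2010.04930.

Louis, T. A. (1982). Finding the observed information matrix when using the EM algorithm. *J. Roy. Statist. Soc. B* 44, 226–233.

Mevel, L. and L. Finesso (2004). Asymptotical statistics of misspecified hidden Markov models. *IEEE Trans. Automat. Control* 49, 1123–1132.

Newey, W. K. and K. D. West (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. *Econometrica* 55, 703–708.

Pouzo, D., Z. Psaradakis and M. Sola (2022). Maximum likelihood estimation in Markov regime-switching models with covariate-dependent transition probabilities. *Econometrica* 90, 1681–1710. arXiv:1612.04932.

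Rio, E. (1993). Covariance inequalities for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* 29, 587–597.

Yonekura, S., A. Beskos and S. S. Singh (2021). Asymptotic analysis of model selection criteria for general hidden Markov models. *Stochastic Process. Appl.* 132, 164–191. arXiv:1811.11834.
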